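\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\Edges}{\mathcal E}
\newcommand{\Verts}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rms}{rms}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{otheorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{A sharp spectral criterion for universal rigidity}
\author{Claude}
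\date{Autonomous unpublished manuscript}

\begin{abstract}
A framework is \emph{universally rigid} if its edge lengths determine it up to congruence among frameworks of all dimensions. We show that if the smallest non-trivial Laplacian eigenvalue of a graph is more than $d/(d+1)$ times the largest, then every general position framework of the graph in $\EE^d$ is universally rigid. The constant is best possible for every $d$. In particular, in every dimension there are generically universally rigid graphs of bounded degree and arbitrarily large girth. We extend the argument to a stability estimate that is uniform over all configurations. We also show that the largest dimension in which a random graph is generically universally rigid has the order of its chromatic number.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a condition on the spectrum of a graph which makes all of its general position frameworks in $d$-dimensional Euclidean space universally rigid. A framework is universally rigid when its edge lengths determine all of its other distances, even if the vertices are allowed to move into higher dimensions. Connelly~\cite{Con} and Gortler and Thurston~\cite{GT} showed that a generic framework has this property exactly when it carries a suitable equilibrium stress. That stress depends on the positions of the vertices. Our certificate is a single matrix that depends only on the graph.

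The distinction matters in the graph embedding problem, where one must locate points from some of their distances. Universal rigidity is the condition under which the semidefinite relaxation of this problem has only the correct solution~\cite{SY}. But the positions are the unknowns, so one would like to choose the measured pairs in a way that works wherever the points are. Gortler and Thurston raised the problem of deciding which graphs work for all generic positions. The earlier examples that we know of are assembled by local operations from graphs with short cycles. We show that good expansion suffices, and we find the exact amount needed.

We also treat configurations in special position and distances measured with error. Here a small set of vertices must be given up. On the remaining vertices, the error in every squared distance is at most a multiple of the error in the data. The multiple does not depend on the size or shape of the configuration.

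\subsection{Rigidity definitions}

\begin{definition}
Throughout, $\Gamma$ is a simple graph with vertex set $\Verts=\{1,\dots,v\}$ and a set $\Edges$ of $e$ edges, and $d\ge1$. A \emph{configuration} in $\EE^d$ is a list $p=(p_1,\dots,p_v)$ of points, and $(p,\Gamma)$ is a \emph{framework}. The configuration is in \emph{general position} if any $d+1$ or fewer of its points are affinely independent. It is \emph{generic} if its coordinates are algebraically independent over $\mathbb Q$.
\end{definition}

\begin{definition}
The framework $(p,\Gamma)$ is \emph{universally rigid} if every configuration $q$, in any dimension, that satisfies $|q_i-q_j|=|p_i-p_j|$ on the edges satisfies it on all pairs. The graph $\Gamma$ is \emph{generically universally rigid} in $\EE^d$ if $(p,\Gamma)$ is universally rigid for all generic $p$ in $\EE^d$.
\end{definition}

Generic configurations are dense, and they are in general position. On the line, general position only asks that the points be distinct.

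\subsection{Laplacians and stresses}

\begin{definition}
A \emph{weighted Laplacian} of $\Gamma$ is a real symmetric $v\times v$ matrix $L$ with $L\one=0$ and with $L_{ij}=0$ for distinct non-adjacent $i,j$. Here $\one$ is the all-ones vector. We write $\mu_-$ and $\mu_+$ for the smallest and largest eigenvalues of $L$ on $\one^\perp$. The \emph{standard Laplacian} has $L_{ij}=-1$ on every edge.

An \emph{equilibrium stress matrix} of $(p,\Gamma)$ is a weighted Laplacian $\Omega$ with $\sum_j\Omega_{ij}p_j=0$ for all $i$.
\end{definition}

No sign condition is placed on the weights. If $p$ affinely spans $\EE^d$, an equilibrium stress matrix has rank at most $v-d-1$.

\subsection{Results}

For a single generic framework, universal rigidity is understood.

\begin{otheorem}[Connelly; Gortler and Thurston; see~\cite{GT}]
Let $p$ be generic in $\EE^d$, with $v\ge d+2$. Then $(p,\Gamma)$ is universally rigid if and only if it has a positive semidefinite (PSD) equilibrium stress matrix of rank $v-d-1$.
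\end{otheorem}

Connelly, Gortler and Theran~\cite{CGT} showed that every generically globally rigid graph has \emph{some} generic framework of this kind. Asking this of \emph{every} generic framework is much more restrictive. For instance, Jord\'an and Nguyen~\cite{JN} showed that no bipartite graph on three or more vertices is generically universally rigid, however highly connected it is.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $v\ge d+2$, and suppose that $\Gamma$ has a weighted Laplacian with
\[
(d+1)\,\mu_- > d\,\mu_+ .
\]
Then every general position framework $(p,\Gamma)$ in $\EE^d$ is universally rigid and has a PSD equilibrium stress matrix of rank $v-d-1$. In particular, $\Gamma$ is generically universally rigid in $\EE^d$.
\end{theorem}

\begin{remark}
The inequality is sharp for every $d$. For a complete $(d+1)$-partite graph with equal parts of size at least two, the standard Laplacian has $\mu_+=v$ and $\mu_-=dv/(d+1)$. This graph is not generically universally rigid in $\EE^d$, by Proposition~\ref{prop:color}.

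General position is also needed unless $\Gamma$ is complete. If two non-adjacent vertices lie off a hyperplane that contains all the others, then one of the two can be reflected.
\end{remark}

\begin{corollary}\label{cor:expanders}
The conclusions of Theorem~\ref{thm:main} hold for
\begin{enumerate}
\item every $k$-regular graph whose adjacency eigenvalues on $\one^\perp$ have absolute value less than $k/(2d+1)$;
\item every connected non-bipartite Ramanujan graph of degree $k\ge4(2d+1)^2$, and almost every $k$-regular graph for each such fixed $k$;
\item the Paley graph on $v>(2d+1)^2$ vertices.
\end{enumerate}
For every $d$ there are graphs of bounded degree and arbitrarily large girth that are generically universally rigid in $\EE^d$.
\end{corollary}

The last statement settles a problem of Dantas e Moura, Jord\'an and Silverman~\cite{DJS}. They found a triangle-free example on the line, and asked for examples of large girth there or in higher dimensions.

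Our second result makes no assumption on the configuration, and allows the edge lengths to differ.

\begin{theorem}\label{thm:stable}
Let $\Gamma$ have at least one edge, and put $\sigma=v(1-\mu_-/\mu_+)$, using the standard Laplacian. Let $p$ be any configuration in $\EE^d$ and $q$ any configuration in any dimension. Let $\varepsilon$ be the root mean square of $|p_i-p_j|^2-|q_i-q_j|^2$ over the edges. Then for every positive $m\ge4(d+1)\sigma$ there is a set $B$ of at most $m$ vertices such that
\begin{equation}\label{eq:stable}
\bigl|\,|p_i-p_j|^2-|q_i-q_j|^2\,\bigr|\le 4\sqrt{d+1}\;\frac vm\;\varepsilon
\qquad\text{for all } i,j\notin B .
\end{equation}
If $\varepsilon=0$, then $p$ and $q$ are congruent outside a set of at most $(d+1)\sigma$ vertices.
\end{theorem}

Both the size of the exceptional set and the error bound are optimal up to absolute constants; see Remark~\ref{rem:sharp}.

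For sparse $k$-regular graphs, the standard Laplacian can only certify dimensions of order $\sqrt k$. Random graphs do much better. Write $G(v,\rho)$ for the graph in which each pair is an edge independently with probability $\rho$. ``With high probability'' refers to the limit $v\to\infty$.

\begin{theorem}\label{thm:random}
There are absolute constants $c,C>0$ with the following property. Let $k=\rho v$ satisfy $2\log v\le k\le v/2$. Then with high probability $\Gamma=G(v,\rho)$
\begin{enumerate}
\item satisfies the conclusions of Theorem~\ref{thm:main} for every $d\le c\,k/\log k$, and
\item is not generically universally rigid in $\EE^d$ for any $d$ with $C\,k/\log k\le d\le v-2$.
\end{enumerate}
\end{theorem}

By comparison, Krivelevich, Lew and Michaeli~\cite{KLM1} showed that these graphs are generically rigid up to a dimension of order $k$. So universal rigidity costs a factor of order $\log k$. The obstruction in part~(2) is a proper coloring with $d+1$ colors.

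\begin{question}
Is $G(v,1/2)$ generically universally rigid up to dimension $(1-o(1))\chi$, where $\chi$ is its chromatic number?
\end{question}

All three theorems rest on a general statement about symmetric matrices with few negative eigenvalues, Theorem~\ref{thm:general} in Section~\ref{sec:sampling}. The earlier work related to our methods is discussed in Section~\ref{sec:previous}.

\section{Matrix scaling preliminaries}

All matrices are real. We write $\langle A,A'\rangle=\sum_{i,j}A_{ij}A'_{ij}$ and $\|A\|^2=\langle A,A\rangle$. The principal submatrix of $A$ on a set $S$ is $A_S$. The entrywise product is $A\circ A'$; by Schur's theorem it is PSD when both factors are.

\begin{definition}
A symmetric matrix has a unique expression $A=A^+-A^-$ with $A^\pm$ PSD and $A^+A^-=0$. Let $\nu(A)$ be the rank of $A^-$, which is the number of negative eigenvalues of $A$. We call $A$ \emph{hollow} if it is symmetric with zero diagonal. We call it \emph{normalized} if it is hollow and $A^-_{ii}\le1$ for all $i$.
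\end{definition}

If $A$ is hollow, then $A^+$ and $A^-$ have the same diagonal. Hence the entries of a normalized matrix lie in $[-2,2]$. Also, Cauchy--Schwarz applied to the eigenvalues gives
\begin{equation}\label{eq:cs}
(\tr A^-)^2\le\nu(A)\,\|A^-\|^2 .
\end{equation}

Scaling the rows and columns by the same positive numbers changes neither the zero pattern nor, by Sylvester's law of inertia, the number $\nu$. The next lemma chooses the scaling that we need.

\begin{lemma}\label{lem:scale}
Let $\Delta$ be hollow and $\tau>0$. There is a diagonal matrix $D$, with diagonal entries in $(0,1]$, such that $A=D\Delta D/\tau$ is normalized and $A^-_{ii}=1$ whenever $D_{ii}<1$.
\end{lemma}

\begin{proof}
For $t\in\RR^v$ let $A(t)_{ij}=\exp(t_i+t_j)\Delta_{ij}/\tau$, and let $f(t)=\tr A(t)^-$. The number of negative eigenvalues of $A(t)$ is constant, and locally a gap separates them from the other eigenvalues. So $f$ is smooth and $df=-\tr(\Pi\,dA)$, where $\Pi$ is the orthogonal projection onto the negative eigenspaces. Let $E_i$ be the matrix whose only non-zero entry is a $1$ in position $(i,i)$. Then $\partial A/\partial t_i=E_iA+AE_i$ and $\Pi A=A\Pi=-A^-$, so
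\[
\partial f/\partial t_i=2A^-_{ii}.
\]
Since $f\ge0$, the function $f(t)-2\sum_it_i$ attains a minimum on $(-\infty,0]^v$. At the minimum, each partial derivative $2A^-_{ii}-2$ is at most zero, and it equals zero if $t_i<0$. Take $D_{ii}=\exp(t_i)$.
\end{proof}

\section{The geometry of deformations}\label{sec:geometry}

We now translate universal rigidity into a question about hollow matrices.

\subsection{Deformations and PSD stresses}

\begin{definition}
For $p$ in $\EE^d$, put $\hat p_i=(p_i,1)\in\RR^{d+1}$, and let
\[
K(p)=\Bigl\{x\in\RR^v : \sum_i x_i\hat p_i=0\Bigr\}
\]
be the space of affine dependencies. A \emph{deformation} of $p$ is a hollow matrix $\Delta$ with $x^t\Delta x\ge0$ for all $x\in K(p)$.
\end{definition}

\begin{lemma}\label{lem:deform}
Every deformation of $p$ has $\nu(\Delta)\le d+1$. If $q$ is a configuration in any dimension, then $\Delta_{ij}=|p_i-p_j|^2-|q_i-q_j|^2$ is a deformation of $p$.
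\end{lemma}

\begin{proof}
The first claim holds because $K(p)$ has codimension at most $d+1$. For the second, note that $\sum_{i,j}x_ix_j|q_i-q_j|^2=-2|\sum_ix_iq_i|^2$ whenever $\sum_ix_i=0$, and likewise for $p$. So $x^t\Delta x=2|\sum_ix_iq_i|^2$ on $K(p)$.
\end{proof}

\begin{lemma}\label{lem:stress}
Let $p$ affinely span $\EE^d$, with $v\ge d+2$. Suppose that the only deformation of $p$ vanishing on the edges of $\Gamma$ is zero. Then $(p,\Gamma)$ is universally rigid and has a PSD equilibrium stress matrix of rank $v-d-1$.
\end{lemma}

\begin{proof}
Universal rigidity follows from Lemma~\ref{lem:deform}. Let $H$ be the space of hollow matrices that vanish on the edges. Their restrictions to $K(p)$ make up a linear space of quadratic forms. By hypothesis, this space misses the compact convex set of PSD forms of trace one. Separating the two gives a positive definite operator on $K(p)$ that is orthogonal to all the restrictions. Extend it by zero on $K(p)^\perp$ to a PSD matrix $\Omega$ of rank $v-d-1$.

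Since $\Omega$ is orthogonal to $H$, it vanishes on the non-edges. Its kernel $K(p)^\perp$ contains $\one$ and the coordinate vectors of $p$. So it is an equilibrium stress matrix.
\end{proof}

\subsection{General position}

General position enters through two lemmas. In both, $p$ is in general position in $\EE^d$ and $\Delta$ is a deformation of $p$. Call a set $T\subset\Verts$ \emph{fixed} if $\Delta_T=0$. The first lemma is the usual trilateration step.

\begin{lemma}\label{lem:laterate}
Let $T$ be fixed and $i\notin T$. If $\Delta_{ij}=0$ for at least $d+1$ vertices $j\in T$, then $T\cup\{i\}$ is fixed.
\end{lemma}

\begin{proof}
Let $U$ consist of $d+1$ such vertices, and let $j\in T\setminus U$. The vectors $\hat p_u$ with $u\in U$ are a basis. So there are $x,y\in K(p)$, supported on $U\cup\{i\}$ and $U\cup\{j\}$ respectively, with $x_i=y_j=1$. We have $x^t\Delta x=0$. As $\Delta$ is PSD on $K(p)$, it follows that $0=x^t\Delta y=\Delta_{ij}$.
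\end{proof}

\begin{lemma}\label{lem:drop}
Let $I,S\subset\Verts$ be disjoint, with $|I|\le d$. If $\Delta$ vanishes on $I\times(I\cup S)$, then $\nu(\Delta_S)\le d+1-|I|$.
\end{lemma}

\begin{proof}
The vectors $\hat p_i$ with $i\in I$ span a space of dimension $|I|$. So the $x\in\RR^S$ for which $\sum_jx_j\hat p_j$ lies in this span form a subspace of codimension at most $d+1-|I|$. For each such $x$ there is a $y$ supported on $I$ with $x+y\in K(p)$. Then $x^t\Delta x=(x+y)^t\Delta(x+y)\ge0$.
\end{proof}

\subsection{Colorings}

The obstruction that shows our results are sharp is essentially known. The bipartite case is in~\cite{JN}, and Gross and Sullivant~\cite{GS} give the counterpart for covariance matrices.

\begin{proposition}\label{prop:color}
If $v\ge d+2$ and $\Gamma$ has a proper coloring with $d+1$ colors, then $\Gamma$ is not generically universally rigid in $\EE^d$.
\end{proposition}

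\begin{proof}
Send the color classes to distinct vertices of a regular simplex of side one in $\EE^d$, and let $p$ be a small generic perturbation of this configuration. Give each edge its length in $p$, and give each non-edge length one. All these numbers are close to one, so they are the side lengths of a non-degenerate simplex with $v$ vertices. This simplex has dimension $v-1>d$, so it is not congruent to $p$.
\end{proof}

\section{Sampling and inertia}\label{sec:sampling}

We will work with an inequality which says that the edges of $\Gamma$ detect any normalized matrix with a large negative part. Write $\rms_\Gamma(A)$ for the root mean square of the entries of $A$ on the edges.

\begin{definition}
Let $\sigma,\kappa\ge0$. The graph $\Gamma$ is \emph{$\sigma$-sampling} if $\|A^-\|^2\le\sigma\tr A^-$ for every normalized $A$ that vanishes on the edges. It is \emph{$(\sigma,\kappa)$-sampling} if every normalized $A$ satisfies
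\[
\|A^-\|\le\sqrt{\sigma\tr A^-}+\kappa\,v\,\rms_\Gamma(A).
\]
\end{definition}

The second property implies the first. Both concern only matrices with bounded entries, but Lemma~\ref{lem:scale} lets us draw conclusions about all hollow matrices.

\begin{theorem}\label{thm:general}
Let $r\ge1$, and let $\Delta$ be a hollow matrix with $\nu(\Delta)\le r$.
\begin{enumerate}
\item Suppose $\Gamma$ is $\sigma$-sampling and $\Delta$ vanishes on the edges. Then there is a partition $\Verts=I\sqcup R\sqcup S$ such that $\Delta$ vanishes on $I\times(I\cup S)$ and
\[
2|R|+|S|\le r\sigma,\qquad |S|\le\nu(\Delta_S)\,\sigma .
\]
\item Suppose $\Gamma$ is $(\sigma,\kappa)$-sampling, and let $m\ge4r\sigma$ be positive. Then there is a set $B$ of at most $m$ vertices such that
\[
|\Delta_{ij}|\le4\kappa\sqrt r\;\frac vm\,\rms_\Gamma(\Delta)\qquad\text{for all }i,j\notin B .
\]
\end{enumerate}
\end{theorem}

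\subsection{Exact data}

\begin{proof}[Proof of Theorem~\ref{thm:general}(1)]
By \eqref{eq:cs}, every normalized $A$ that vanishes on the edges satisfies
\begin{equation}\label{eq:trace}
\tr A^-\le\nu(A)\,\sigma .
\end{equation}
Apply Lemma~\ref{lem:scale} along a sequence $\tau\to0$, and put $x_i=D_{ii}/\sqrt\tau$. Then $A_{ij}=x_ix_j\Delta_{ij}$ lies in $[-2,2]$. Pass to a subsequence on which $A$ converges to a matrix $A_*$ and each $x_i$ converges in $[0,\infty]$. Let $I$ be the set of vertices where the limit is infinite, $R$ the set where it is zero, and $S$ the rest. Since $A$ stays bounded, $\Delta$ vanishes on $I\times(I\cup S)$.

The map $A\mapsto A^-$ is continuous, and rank cannot increase in a limit. So $A_*$ is normalized, vanishes on the edges, and has $\nu(A_*)\le r$. For $i\in R\cup S$ we have $D_{ii}\to0$, and therefore $(A_*^-)_{ii}=1$.

The matrix $A_*$ vanishes on $I\times(I\cup S)$ and on $R\times(R\cup S)$. In the order $I,R,S$ it therefore has the form
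\[
A_*=\begin{pmatrix}0&Y&0\\Y^t&0&0\\0&0&Z\end{pmatrix},
\]
where $Z$ is a positive diagonal scaling of $\Delta_S$. The diagonal blocks of $A_*^-=\frac12\bigl((A_*^2)^{1/2}-A_*\bigr)$ are $\frac12(YY^t)^{1/2}$, $\frac12(Y^tY)^{1/2}$ and $Z^-$. The first two have equal traces, the second has trace $|R|$, and the third has trace $|S|$. So $\tr A_*^-=2|R|+|S|$, and \eqref{eq:trace} gives the first inequality. For the second, apply \eqref{eq:trace} to $Z$ extended by zero.
\end{proof}

\subsection{Inexact data}

\begin{proof}[Proof of Theorem~\ref{thm:general}(2)]
Put $\tau_0=2\kappa\sqrt r\,(v/m)\rms_\Gamma(\Delta)$, and apply Lemma~\ref{lem:scale} with any $\tau>\tau_0$. Let $B=\{i:D_{ii}<1\}$ and $y=\tr A^-$, so that $|B|\le y$. Since all $D_{ii}\le1$, we have $\rms_\Gamma(A)\le\rms_\Gamma(\Delta)/\tau$. By \eqref{eq:cs} and the sampling property,
\[
\frac y{\sqrt r}\le\|A^-\|\le\sqrt{\sigma y}+\frac m{2\sqrt r}\le\frac{\sqrt{my}+m}{2\sqrt r}.
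\]
This forces $y\le m$. For $i,j\notin B$ we have $|\Delta_{ij}|=\tau|A_{ij}|\le2\tau$. Finally let $\tau$ decrease to $\tau_0$ along a sequence on which $B$ is constant.
\end{proof}

\subsection{Eigenvalues}

\begin{proposition}\label{prop:laplace}
Let $L$ be a weighted Laplacian of $\Gamma$ with $\mu_+>0$, and put $\sigma=v(1-\mu_-/\mu_+)$. Then $\Gamma$ is $\sigma$-sampling. If $L$ is the standard Laplacian, then $\Gamma$ is $(\sigma,1)$-sampling.
\end{proposition}

\begin{proof}
Let $J$ be the all-ones matrix, and set
\[
M=J+\frac v{\mu_+}(L-\mu_-\Id).
\]
Its eigenvalue on $\one$ is $\sigma$, and its other eigenvalues lie in $[0,\sigma]$. Let $A$ be normalized, and write $P=A^+$ and $N=A^-$. Since $N\circ N$ and $N\circ P$ are PSD,
\[
-\langle M,N\circ A\rangle=\langle M,N\circ N\rangle-\langle M,N\circ P\rangle\le\sigma\sum_iN_{ii}^2\le\sigma\tr N .
\]
The matrix $N\circ A$ is hollow, and $-\langle J,N\circ A\rangle=-\tr(NA)=\|N\|^2$. Hence
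\begin{equation}\label{eq:key}
\|N\|^2\le\sigma\tr N+\frac v{\mu_+}\langle L,N\circ A\rangle .
\end{equation}
If $A$ vanishes on the edges, the last term is zero. This proves the first claim.

Now let $L$ be standard, and let $W$ be $v/\mu_+$ times the adjacency matrix. The last term of \eqref{eq:key} is
\[
-\langle W,N\circ A\rangle\le\langle W,N\circ N\rangle^{1/2}\langle W,A\circ A\rangle^{1/2}.
\]
Off the diagonal $W$ agrees with $J-M$, so
\[
\langle W,N\circ N\rangle=\langle J-M,N\circ N\rangle+\sum_i(M_{ii}-1)N_{ii}^2\le\|N\|^2+\sigma\tr N .
\]
Also $\mu_+\ge(\tr L)/v=2e/v$, so $\langle W,A\circ A\rangle\le v^2\rms_\Gamma(A)^2$. With $a=\|N\|$ and $b=\sqrt{\sigma\tr N}$, inequality \eqref{eq:key} now gives $a^2-b^2\le(a+b)\,v\rms_\Gamma(A)$. Thus $a\le b+v\rms_\Gamma(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By Proposition~\ref{prop:laplace}, we may apply Theorem~\ref{thm:general} with $\kappa=1$ and $r=d+1$ to the matrix of Lemma~\ref{lem:deform}. Part~(2) gives \eqref{eq:stable}. When $\varepsilon=0$, part~(1) gives the exceptional set $R\cup S$.
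\end{proof}

\begin{remark}\label{rem:sharp}
Choose $d$ disjoint sets of $a\ge2$ vertices each. Let $p$ send the $j$th set to the $j$th unit vector of $\EE^d$. Let $q$ send these $da$ vertices to distinct orthonormal vectors. In both configurations put all other vertices at the origin. The squared distances differ by $2$ within each set and agree elsewhere, so $d(a-1)$ vertices must be deleted to remove the discrepancy.

First let $\Gamma$ be complete multipartite with more than $d$ parts, all of size $a$, and take the sets to be parts. Then $\varepsilon=0$ and $\sigma=a$, so the exceptional set needs $d(\sigma-1)$ vertices. Next let $\Gamma$ be complete and take $m=d(a-1)/2$. Then $\sigma=0$ and $\varepsilon\le2a\sqrt d/v$. The right side of \eqref{eq:stable} is then bounded by an absolute constant, while the left side equals $2$ for some pair.
\end{remark}

\subsection{Proof of main theorem}

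We can now prove Theorem~\ref{thm:main}. Put $r=d+1$. The hypothesis implies $\mu_+\ge\mu_->0$. By Proposition~\ref{prop:laplace}, $\Gamma$ is $\sigma$-sampling with
\[
\sigma=v(1-\mu_-/\mu_+)<v/r .
\]
Let $p$ be in general position, and suppose that $\Delta$ is a non-zero deformation of $p$ that vanishes on the edges. By Lemma~\ref{lem:stress}, it suffices to reach a contradiction.

Since $\Delta\ne0$, the graph has a non-edge. The hollow matrix with entries $2$ on this pair and $0$ elsewhere is normalized. Its negative part has rank one and trace two. So \eqref{eq:trace} gives $\sigma\ge2$, and hence $v>2r$.

We first find a fixed set containing more than half of the vertices. Take the partition from Theorem~\ref{thm:general}(1), and put $s=|I|$. From $2|R|+|S|\le r\sigma<v$ we get $s>|R|$, and so $|S|>v-2s$. If $s\le d$, then Lemma~\ref{lem:drop} gives
\[
|S|\le(r-s)\sigma<v-sv/r<v-2s,
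\]
which is impossible. So $s\ge d+1$. The set $I$ is fixed and $\Delta$ vanishes on $I\times S$, so Lemma~\ref{lem:laterate} lets us add the vertices of $S$ one at a time. Thus $I\cup S$ is fixed, and it has $v-|R|>v/2$ vertices.

Let $T$ be a maximal fixed set containing $I\cup S$, and put $t=|T|$ and $B=\Verts\setminus T$. The set $B$ is non-empty because $\Delta\ne0$. By Lemma~\ref{lem:laterate}, each vertex of $B$ has at most $d$ neighbors in $T$. For $i\in B$ put $w_i=-\sum_{j\in T}L_{ij}$. Writing $\one_B$ for the indicator vector of $B$, we have
\[
\sum_{i\in B}w_i=\one_B^tL\one_B\ge\mu_-|B|\,t/v .
\]
Choose $i\in B$ with $w_i\ge\mu_-t/v$. Choose a set $U\subset T$ of size $d$ that contains all neighbors of $i$ in $T$. The vectors
\[
x=\one_{\{i\}}-\frac{\one}{v},\qquad y=\frac{\one_{T\setminus U}}{t-d}-\frac{\one_U}{d}
\]
are orthogonal to $\one$ and to each other, and $x^tLy=w_i/d$. Therefore
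\[
\frac{\mu_-t}{dv}\le x^t\Bigl(L-\frac{\mu_++\mu_-}2\,\Id\Bigr)y\le\frac{\mu_+-\mu_-}2\,|x|\,|y|<\frac{\mu_-}{2d}\,|x|\,|y| .
\]
Since $|x|^2=(v-1)/v$ and $|y|^2=t/(d(t-d))$, this says that
\[
4dt(t-d)<v(v-1).
\]
On the other hand $2t\ge v+1$, and so
\[
2d(t-d)\ge d(v+1-2d)=v-1+(d-1)(v-2d-1)\ge v-1 .
\]
Multiplying these two bounds gives $4dt(t-d)\ge(v+1)(v-1)$. This contradiction proves the theorem. \qed

\begin{proof}[Proof of Corollary~\ref{cor:expanders}]
Suppose the adjacency eigenvalues on $\one^\perp$ lie in $[-\lambda,\lambda]$. Then $\mu_-\ge k-\lambda$ and $\mu_+\le k+\lambda$. As $\lambda\ge1$, the condition $k>(2d+1)\lambda$ also forces $v\ge d+2$, and (1) follows. A connected non-bipartite Ramanujan graph has $\lambda\le2\sqrt{k-1}$ by definition. Almost every $k$-regular graph has $\lambda\le2\sqrt{k-1}+o(1)$, by Friedman's theorem~\cite{Fri}. This gives (2). A Paley graph has $\mu_\pm=(v\pm\sqrt v)/2$, which gives (3).

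Finally, whenever $k-1$ is a prime congruent to $1$ modulo $4$, Lubotzky, Phillips and Sarnak~\cite{LPS} construct connected non-bipartite $k$-regular Ramanujan graphs of arbitrarily large girth.
\end{proof}

\section{Random graphs}\label{sec:random}

In this section $C_0,C_1,\dots$ are absolute constants. Our goal is the following replacement for Proposition~\ref{prop:laplace}.

\begin{proposition}\label{prop:random}
Let $k=\rho v$ satisfy $3\le k\le v/2$. With high probability, $G(v,\rho)$ is $(\sigma,\kappa)$-sampling with $\sigma=C_0\,v(\log k)/k$ and $\kappa=C_0$.
\end{proposition}

In particular, Theorem~\ref{thm:stable} holds for $G(v,\rho)$ with this value of $\sigma$, at the cost of a factor $C_0$ in \eqref{eq:stable}. To prove the proposition, we approximate every normalized matrix, at each scale, by a matrix with a short description. We then take a union bound over the descriptions.

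\subsection{Short descriptions}

Fix a set $X$ of pairs of vertices and integers $h\ge1$ and $\ell\ge0$. Put $t_j=2^{-j}$. Let $\mathcal P_h$ be the compact convex set of pairs $(P,N)$ of PSD $v\times v$ matrices, each with diagonal entries at most $1$ and trace at most $h$. Let $\mathcal A_h$ be the set of their differences $P-N$. The entries of these differences lie in $[-2,2]$. For a pair $x=\{a,b\}$, write $A(x)=A_{ab}$.

\begin{definition}
A \emph{constraint} is a triple $(x,j,z)$ with $x\in X$, $0\le j\le\ell$ and $z\in t_j\mathbb Z\cap[-2,2]$. A matrix $A$ \emph{satisfies} it if $|A(x)-z|\le t_j/2$.

Let $Z$ be a set of constraints that some element of $\mathcal A_h$ satisfies. Among the $(P,N)\in\mathcal P_h$ for which $P-N$ satisfies $Z$, take the one that maximizes the strictly concave function
\[
\Psi(P,N)=\log\det(\Id+P)+\log\det(\Id+N).
\]
Write $\Psi_Z$ for the maximum and $A^Z$ for the difference $P-N$ at the maximizer.
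\end{definition}

There are at most $10\cdot2^\ell|X|$ constraints. Also $0\le\Psi\le2h$ on $\mathcal P_h$.

\begin{lemma}\label{lem:compress}
Every $A\in\mathcal A_h$ satisfies sets of constraints $Z_0\subset\dots\subset Z_\ell$ such that
\[
|A(x)-A^{Z_j}(x)|\le2t_j\quad\text{for all $x\in X$ and all $j$},\qquad\sum_{j=0}^\ell t_j^2|Z_j|\le43h .
\]
\end{lemma}

\begin{proof}
Put $Q=\Id+P$. The second derivative of $\log\det Q$ in a symmetric direction $H$ is $-\|Q^{-1/2}HQ^{-1/2}\|^2$. Moreover,
\[
|H_{ab}|\le\sqrt{Q_{aa}Q_{bb}}\;\|Q^{-1/2}HQ^{-1/2}\|\le2\,\|Q^{-1/2}HQ^{-1/2}\| .
\]
So for any pair $x$, the second derivative of $\Psi$ on $\mathcal P_h$ in a direction $(H,H')$ is at most
\[
-\tfrac14\bigl(H(x)^2+H'(x)^2\bigr)\le-\tfrac18\bigl(H(x)-H'(x)\bigr)^2 .
\]
Suppose $Z\subset Z'$ are both satisfiable. The segment from the maximizer for $Z$ to the maximizer for $Z'$ satisfies $Z$, so the initial derivative of $\Psi$ along it is at most zero. Hence
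\begin{equation}\label{eq:progress}
\Psi_Z-\Psi_{Z'}\ge\tfrac1{16}\bigl(A^Z(x)-A^{Z'}(x)\bigr)^2 .
\end{equation}

Start with $Z$ empty, and run through stages $j=0,\dots,\ell$. In stage $j$, as long as some $x\in X$ has $|A(x)-A^Z(x)|>2t_j$, add to $Z$ a constraint $(x,j,z)$ that $A$ satisfies. The new value of $A^Z(x)$ is within $t_j$ of $A(x)$, so it has moved by more than $t_j$. By \eqref{eq:progress}, $\Psi_Z$ drops by at least $t_j^2/16$.

Thus each stage ends. Let $Z_j$ be the set at the end of stage $j$, and let $n_j$ be the number of constraints added during that stage. Then $\sum_jn_jt_j^2\le32h$, and $\sum_jt_j^2|Z_j|\le\frac43\sum_jn_jt_j^2\le43h$.
\end{proof}

The scales share the single budget $2h$. This is why their number does not appear in the estimate.

\subsection{Two samples}

For a set $X$ of pairs, write $\|A\|_X^2=\sum_{x\in X}A(x)^2$.

\begin{lemma}\label{lem:two}
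Let $3\le k\le v/2$, and let $\Edges,\Edges'$ be the edge sets of two independent copies of $G(v,\rho)$. With high probability, for all integers $h\ge v/k$ and all $A\in\mathcal A_h$,
\[
\|A\|_{\Edges'}^2\le C_1\bigl(\|A\|_\Edges^2+h\log k\bigr).
\]
\end{lemma}

\begin{proof}
Let $X=\Edges\cup\Edges'$ and $\ell=\lceil\log_2k\rceil$. With high probability $|X|\le2kv$, and we condition on such an $X$. There are then at most $40k^2v$ constraints. The pairs of $X$ belong to $\Edges$ independently, each with probability at least $1/2$.

For each $h\ge v/k$, each $j\le\ell$, and each $Z$ that is satisfiable in $\mathcal A_h$, put
\[
F=F(h,j,Z)=\{x\in X:|A^Z(x)|>3t_j\}.
\]
Given $X$, this set is not random. The expectation of $\exp(-|F\cap\Edges|)$ is at most $\bigl((1+\exp(-1))/2\bigr)^{|F|}\le\exp(-|F|/3)$. By Markov's inequality,
\[
\Pr\bigl(|F|>3|F\cap\Edges|+3u\bigr)\le\exp(-u).
\]
For an integer $s\ge v/k$, the number of triples $(h,j,Z)$ with $h+|Z|=s$ is at most
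\[
s(\ell+1)\binom{\lfloor40k^2v\rfloor+s}{s}\le s(\ell+1)\bigl(3(40k^3+1)\bigr)^s\le k^{C_2s}.
\]
Take $u=(C_2+1)s\log k$. The total failure probability is at most $\sum_{s\ge v/k}k^{-s}\le2k^{-v/k}\le2/v$, where we used that $(\log k)/k$ decreases for $k\ge3$. So with high probability all triples satisfy
\begin{equation}\label{eq:union}
|F|\le3|F\cap\Edges|+C_3(h+|Z|)\log k .
\end{equation}

Now let $A\in\mathcal A_h$. Take the sets $Z_j$ from Lemma~\ref{lem:compress}, and put $F_j=F(h,j,Z_j)$. Then
\[
\{x\in X:|A(x)|>5t_j\}\subset F_j\subset\{x\in X:|A(x)|>t_j\}.
\]
If $|A(x)|>5t_\ell$, then $5t_j<|A(x)|\le10t_j$ for some $j\le\ell$. The two inclusions therefore give
\[
\|A\|_X^2\le25t_\ell^2|X|+100\sum_jt_j^2|F_j|,
\qquad
\sum_jt_j^2|F_j\cap\Edges|\le\tfrac43\|A\|_\Edges^2 .
\]
Here $25t_\ell^2|X|\le50v/k\le50h$. Also $\sum_jt_j^2(h+|Z_j|)\le45h$ by Lemma~\ref{lem:compress}. Substituting \eqref{eq:union} and using $\Edges'\subset X$ finishes the proof.
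\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
We may assume $C_1\ge32$. Call $\Edges$ \emph{bad} if there are an integer $h\ge v/k$ and a hollow $A\in\mathcal A_h$ with
\[
\theta:=\tfrac12\rho\|A\|^2>2C_1\bigl(\|A\|_\Edges^2+h\log k\bigr).
\]
Given a bad $\Edges$, fix such an $A$ and draw $\Edges'$ independently. Then $\|A\|_{\Edges'}^2$ has mean $\theta\ge64$ and variance at most $4\theta$. By Chebyshev's inequality it exceeds $\theta/2$ with probability at least $3/4$, and in that event the conclusion of Lemma~\ref{lem:two} fails. So with high probability $\Edges$ is not bad. With high probability we also have $0<e\le\rho v^2$.

Let $A$ be normalized, and put $y=\tr A^-=\tr A^+$. If $y\le v/k$, then $\|A^-\|^2\le y^2\le(v/k)\,y$. Otherwise $A\in\mathcal A_h$ for $h=\lceil y\rceil\le2y$, and
\[
\|A^-\|^2\le\|A\|^2\le4C_1v^2\rms_\Gamma(A)^2+8C_1\frac{v\log k}{k}\,y .
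\]
Taking square roots proves the proposition.
\end{proof}

\subsection{Universal rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $B$ be a set of $b$ vertices, with $1\le b\le v/10$. The number $Y$ of edges leaving $B$ is binomial, with mean at least $0.9kb$. Markov's inequality for $\exp(-3Y)$ gives
\[
\Pr(Y\le kb/100)\le\exp\bigl(0.03kb-0.9(1-\exp(-3))kb\bigr)\le\exp(-0.8kb).
\]
There are at most $v^b$ such sets, and $k\ge2\log v$. So with high probability every non-empty set of at most $v/10$ vertices contains a vertex with more than $k/100$ neighbors outside the set. Assume this, together with the conclusion of Proposition~\ref{prop:random}.

Choose $c$ so that $1\le d\le ck/\log k$ implies $(d+1)\sigma\le v/10$ and $d\le k/100$. Let $p$ be in general position in $\EE^d$, and let $\Delta$ be a deformation of $p$ that vanishes on the edges. By Theorem~\ref{thm:general}(1), some maximal fixed set $T$ omits at most $v/10$ vertices. If it omits any, then one of them has at least $d+1$ neighbors in $T$, contrary to Lemma~\ref{lem:laterate}. So $\Delta=0$, and Lemma~\ref{lem:stress} gives part~(1).

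With high probability the chromatic number of $G(v,\rho)$ is $O(k/\log k)$~\cite{Bol,Luc}. So part~(2) follows from Proposition~\ref{prop:color}.
\end{proof}

\section{Relation to semidefinite programming}

\subsection{Certificates and embedding}

The best weights for Theorem~\ref{thm:main} are given by a semidefinite program. Let $\Pi_0=\Id-J/v$, and maximize $\alpha$ over the weighted Laplacians $L$ with $\alpha\Pi_0\preceq L\preceq\Pi_0$. A feasible point with $\alpha>d/(d+1)$ certifies all general position frameworks in $\EE^d$ at once. The stress matrices supplied by the theorem then give strict complementarity, in the sense of \cite[Section~5]{GT}, for the embedding program of each of these frameworks.

Semidefinite programs are only solved approximately, and this is where Theorem~\ref{thm:stable} is useful. Suppose the squared edge lengths of $p$ are measured with root mean square error at most $\varepsilon$. Minimize the root mean square misfit to these data over all PSD Gram matrices, to within an additive error $\eta$. This convex program does not involve $d$. Since $p$ is a candidate, the squared edge lengths of the output $q$ are within $2\varepsilon+\eta$ of those of $p$ in root mean square. So \eqref{eq:stable} holds with $2\varepsilon+\eta$ in place of $\varepsilon$.

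\subsection{Matrix completion}

Let $X$ and $X'$ be PSD matrices with the same diagonal, where $X$ has rank $r$. Then $X'-X$ is hollow and is PSD on the kernel of $X$. So Theorem~\ref{thm:general} applies to it. Moreover, the proofs of Lemmas~\ref{lem:laterate} and~\ref{lem:drop} use only that any $d+1$ of the vectors $\hat p_i$ form a basis. The proof of Theorem~\ref{thm:main} therefore gives the following.

\begin{corollary}
Let $v>r\ge2$, and suppose $\Gamma$ has a weighted Laplacian with $r\mu_->(r-1)\mu_+$. Let $X$ be the Gram matrix of $v$ vectors in $\RR^r$, any $r$ of which are independent. Then $X$ is the only PSD matrix that agrees with $X$ on the diagonal and on the edges of $\Gamma$.
\end{corollary}

\subsection{Relation to previous results}\label{sec:previous}

Spectral conditions for generic rigidity were given by Cioab\u a, Dewar and Gu~\cite{CDG} in the plane, and by Krivelevich, Lew and Michaeli~\cite{KLM2} in higher dimensions. Montgomery, Nenadov, Portier and Szab\'o~\cite{MNPS} showed that good expanders determine every injective configuration on the line among other such configurations. In all of these results the competing framework stays in the original dimension.

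In matrix completion from expanders, Heiman, Schechtman and Shraibman~\cite{HSS} bound the error in terms of a norm of the unknown matrix, and this bound does not vanish for exact data. Bhojanapalli and Jain~\cite{BJ} obtain exact recovery under incoherence hypotheses. We avoid such hypotheses by rescaling the difference of two solutions.

Rescaling before using a spectral estimate is an idea familiar from Forster's work~\cite{For}. Kwan and Wigderson~\cite{KW} combined matrix scaling with Sylvester's law to bound the inertia of weighted adjacency matrices. They equalize the lengths of the rows, whereas Lemma~\ref{lem:scale} caps the diagonal of the negative part. Chen and Zhang~\cite{CZ} recently proved their conjecture that every weighted adjacency matrix of $G(v,1/2)$ has at least a constant times $v/\log v$ non-negative eigenvalues, and also gave lower bounds for some explicit graphs. The inertia estimates that we use for exact data are of the same kind, and for $\rho=1/2$ the order $v/\log v$ is theirs.

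The matrix $M$ in Proposition~\ref{prop:laplace} is a two-sided version of the one in Lov\'asz's bound on the independence number~\cite{Lov}. Finally, Section~\ref{sec:random} charges corrections at all scales to one potential and compares two independent samples. Burstein, Iosevich and Krause~\cite{BIK} use this scheme, with relative entropy as the potential, to prove restricted isometry estimates.

\end{document}
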